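\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Optimal Streaming Bounds for $F_2$ Estimation\\ at Every Failure Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space needed to $(1\pm\eps)$-approximate the second frequency moment $F_2$, with failure probability $\delta$, in one pass over at most $m$ insertions from a universe of size $n$. Let $k=\eps^{-2}\ln(1/\delta)$. Swartworth, Woodruff and Zhou recently proved a lower bound of $\Omega\big(k\log\frac{\eps\sqrt n}{\log(1/\delta)}\big)$ for streams of polynomial length, provided that $\log(1/\delta)\le\eps\sqrt n$.

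We determine the space complexity up to a constant factor, with no relation assumed among the four parameters. For $k\le\min\{n,m\}$ it is
\[\Theta\Big(k\log\frac{2\min\{n,m\}}{k}+\log\log(nm)\Big),\]
and there are two further regimes for larger $k$. The main lower bound plants many heavy items at once and analyzes them with a reverse hypercontractive inequality.

The matching upper bounds show that taking the median of independent sketches is not always optimal. For large universes we give a sketch whose fingerprints grow with the frequency of an item. For long streams we give a sketch whose space depends on $m$ only through an additive $\log\log m$.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a long input once and keeps only a short summary of it. In the insertion-only model the input is a sequence of at most $m$ items from $[n]=\{1,\dots,n\}$, and $f_i$ denotes the number of occurrences of item $i$. One of the oldest problems in this model is to estimate the second frequency moment $F_2=\sum_i f_i^2$ to within a factor of $1\pm\eps$ with probability at least $1-\delta$. Throughout the paper we write
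\[L=\ln\frac1\delta,\qquad k=\frac{L}{\eps^2}.\]

The sketch of Alon, Matias and Szegedy~\cite{AMS99} solves the problem with $O(k\log(nm))$ bits. For constant $\delta$ and a universe of sufficiently large polynomial size, the optimal space is known. Braverman and Zamir~\cite{BZ25} showed that it is $\Theta(\eps^{-2}\log(2\eps^2m))$ for $\eps\ge m^{-1/2}$, and Green-Maimon and Zamir~\cite{GZ25} showed that it is $\Theta(m\log\frac{2}{\eps^2m})$ for $m^{-2}\le\eps\le m^{-1/2}$. For subconstant $\delta$, Jayram and Woodruff~\cite{JW13} showed that the factor $\log(1/\delta)$ is needed in a number of streaming problems. The best insertion-only lower bound is that of Swartworth, Woodruff and Zhou~\cite{SWZ26}. For streams of length polynomial in $n$ and $\log(1/\delta)\le\eps\sqrt n$, it is
\begin{equation}\label{eq:swz}
\Omega\Big(k\log\frac{\eps\sqrt n}{\log(1/\delta)}\Big).
\end{equation}
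The logarithm in \eqref{eq:swz} vanishes when $L$ is about $\eps\sqrt n$, although $k$ remains below $n$ until $L=\eps^2n$. The bound also does not distinguish the roles of $n$ and $m$.

Our main result gives the space complexity for all parameters. Let $S(n,m,\eps,\delta)$ be the least number of bits of memory with which the problem can be solved, counting any random bits that the algorithm stores (Definition~\ref{def:model}). The answer depends on which of $k$, $n$ and $m$ is smallest.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $m\ge4$, $1/m\le\eps\le1/2$ and $0<\delta\le1/3$. Then $S(n,m,\eps,\delta)=\Theta(\Phi+\log\log(nm))$, where
\[
\Phi=\begin{cases}
\displaystyle k\log\frac{2\min\{n,m\}}{k}&\text{if }k\le\min\{n,m\},\\[3mm]
\displaystyle n\log\frac{2\min\{k,m\}}{n}&\text{if }n\le\min\{k,m\},\\[3mm]
\displaystyle \min\Big\{k,\ m\log\frac{2n}{m},\ m\log\frac{2}{\eps^2m\delta}\Big\}&\text{if }m\le\min\{k,n\}.
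\end{cases}
\]
For $0\le\eps<1/m$ we have $S(n,m,\eps,\delta)=\Theta(S(n,m,1/m,\delta))$. All implied constants are absolute.
\end{theorem}

The theorem contains the bounds of \cite{BZ25,GZ25} as the case of constant $\delta$. For $n=1$ it recovers the complexity of approximate counting, due to Nelson and Yu~\cite{NY22}. The part that directly strengthens \eqref{eq:swz} is the following.

\begin{theorem}[High probability lower bound]\label{thm:lb}
For all $n\ge1$, $m\ge4$, $0<\eps\le1/2$ and $0<\delta\le1/3$,
\[S(n,m,\eps,\delta)=\Omega\Big(\min\{k,n,m\}\cdot\log\Big(2+\frac{\min\{n,m\}}{k}\Big)\Big).\]
\end{theorem}

For $m\ge n$, this replaces $\log(\eps^2n/L^2)$ in \eqref{eq:swz} by $\log(\eps^2n/L)$ and extends the range to $L\le\eps^2n$. The two bounds agree when $L\le(\eps\sqrt n)^{1-\Omega(1)}$. For constant $\eps$ and $L=\Theta(\sqrt n)$, the bound rises from $\Omega(\sqrt n)$ to $\Omega(\sqrt n\log n)$.

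Matching the lower bounds requires two new algorithms.

\begin{theorem}[Large universes]\label{thm:universe}
For parameters as in Theorem~\ref{thm:lb},
\[S(n,m,\eps,\delta)=O\Big(k\log\Big(2+\frac mk\Big)+\log\log(4n)\Big).\]
\end{theorem}

\begin{theorem}[Long streams]\label{thm:long}
For parameters as in Theorem~\ref{thm:lb},
\[S(n,m,\eps,\delta)=O\Big(\min\{n,k\}\log\frac{2\max\{n,k\}}{\min\{n,k\}}+\log\log m\Big).\]
\end{theorem}

For example, take constant $\eps$, $\delta=2^{-m}$ and $n=m^2$. Both the exact histogram and the median of $O(L)$ copies of the sketch of \cite{BZ25} use $\Theta(m\log m)$ bits, while Theorem~\ref{thm:universe} gives $O(m)$. Our upper bounds concern the memory kept between updates. They use hard-wired lists of random seeds, and we make no claim about running time.

\section{Background and Technical Overview}

\paragraph{The Multi-Scale Approach.}
Braverman and Zamir~\cite{BZ25} view one random stream as an input to a $t$-player game for every power of two $t$. At each scale, an item that occurs in the blocks of all players can be exposed by a suitable suffix, so the algorithm must keep information about the previous block. The information kept at different scales concerns different parts of the past, and therefore adds up. A similar effect appears in the coin problem~\cite{BGW20}. We use this framework in the form of Lemma~\ref{lem:tree}.

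\paragraph{The Barrier at Small Failure Probability.}
To gain the factor $L$, the proof in \cite{SWZ26} uses the Mostly Set Disjointness problem of Kamath, Price and Woodruff~\cite{KPW21}. It plants a single tuple of items in a constant fraction of the blocks. The information cost of this game is proportional to $\min\{t,L\}$, so only the scales $L\lesssim t\lesssim\eps\sqrt n$ contribute fully. This is the source of both the logarithm and the hypothesis in \eqref{eq:swz}.

\paragraph{Our Contribution: Independently Planted Items.}
We plant each item independently with probability $\rho\approx\eps^2/t^2$. A planted item occurs in about half of the blocks. The other items are made slightly rarer, so that each single block keeps its original distribution. Correctness forces the divergence between the null and planted transcripts to be $\Omega(L)$. We show that, on average over the planted set, this divergence is at most $O(\rho t)$ times the information cost \emph{under the null distribution}. Every scale $t\le\sqrt{\min\{n,m\}/k}$, apart from constantly many, then contributes $\Omega(k)$.

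The inequality behind this step is of reverse hypercontractive type~\cite{MOS13}. We prove it by a sequential coupling in the style of Marton~\cite{Mar86}; see \cite{Kam15,BN16} for the general connection. Related inequalities give two-party lower bounds for estimating and testing correlations~\cite{HLPS19,ST20}.

\paragraph{The Other Two Regimes.}
When $k>\min\{n,m\}$, most cases reduce to decoding the input from approximate inner products, as in \cite{AK17,GZ25}. The main exception is a long stream with $L\gg n$. Here the algorithm can be made deterministic, and we must show that it cannot save by counting approximately. Wang~\cite{Wan24} proved such a bound when every counter must be accurate, but an estimate of $F_2$ gives no such guarantee. We instead use Talagrand's transportation inequality to build two random streams that have very different second moments and the same distribution of the final state.

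\paragraph{Large Universes.}
Suppose the stream has $O(k)$ distinct items. We store item $u$ under a fingerprint of about $1+kf_u^2/F_2$ bits, lengthening it as the item recurs. These lengths sum to $O(k)$ and make the error from collisions sub-Gaussian. The lengths are chosen without looking at the random signs, so the estimator is unbiased. A general stream is split into such a sparse part and a part with small frequencies.

\paragraph{Long Streams.}
We keep the frequency vector in binary and round its low digits in random pairs. Lower digits get geometrically smaller buffers, an idea from the quantile sketch of Karnin, Lang and Liberty~\cite{KLL16}. When too many coordinates are large, a Misra--Gries step~\cite{MG82} removes a flat vector and adds it to a low-precision Gaussian sketch.

\section{Preliminaries}

We write $\log$ for the binary logarithm and $\|\cdot\|$ for the Euclidean and operator norms. Information is measured in nats.

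\subsection{The Streaming Model}

\begin{definition}\label{def:model}
An algorithm with $S$ bits of memory has at most $2^S$ states, a start state, a stochastic transition matrix for each item of $[n]$, and an output for each state. It is \emph{correct} if, on every stream of length at most $m$, its final output lies in $[(1-\eps)F_2,(1+\eps)F_2]$ with probability at least $1-\delta$.
\end{definition}

Suppose a correct algorithm has read a stream with frequency vector $x$, and let $y\in\mathbb Z_{\ge0}^n$. Let $\hat F(x)$ be its current output, and let $\hat F(x+y)$ be its output after a suffix with frequency vector $y$. Define
\[\IP(y)=\frac12\Big(\frac{\hat F(x+y)}{1-\eps}-\frac{\hat F(x)}{1+\eps}-\|y\|^2\Big).\]
This can be computed from the state, $y$ and fresh coins.

\begin{lemma}[Inner Product Queries]\label{lem:ip}
If $\eps\le1/2$ and $\|x+y\|_1\le m$, then with probability at least $1-2\delta$,
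\[\ip xy\le\IP(y)\le\ip xy+5\eps(\|x\|^2+\|y\|^2).\]
\end{lemma}
\begin{proof}
We have $\frac{1+\eps}{1-\eps}\le1+4\eps$ and $\frac{1-\eps}{1+\eps}\ge1-2\eps$. So if both outputs are accurate, then $0\le\IP(y)-\ip xy\le2\eps\|x+y\|^2+\eps\|x\|^2$.
\end{proof}

\subsection{Information Theory}

We write $\KL(P\|P')$ for relative entropy and $\KL(r\|q)$ for $\KL(\Ber(r)\|\Ber(q))$. We use the chain rule, data processing, and the following standard facts.

\begin{lemma}\label{lem:info}\leavevmode
\begin{enumerate}
\item[(a)] If a randomized test accepts with probability at least $1/2$ under $P$ and at most $\beta$ under $P'$, then $\KL(P\|P')\ge\frac12\ln\frac1\beta-\ln2$.
\item[(b)] Let $X$ be uniform on a finite set. Suppose a list computed from $M$ and fresh coins holds at most a $\beta$ fraction of the set, and contains $X$ with probability at least $1/2$. Then $I(X;M)\ge\frac12\ln\frac1\beta-\ln2$.
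\item[(c)] If $X_1,X_2,\dots$ are independent, then $\sum_iI(X_i;M)\le H(M)$.
\item[(d)] $\frac{(r-q)^2}{2(r+q)}\le\KL(r\|q)\le\frac{(r-q)^2}{q(1-q)}$.
\item[(e)] For $g\ge0$, $\ln\E_{P'}g\ge\E_P\ln g-\KL(P\|P')$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Transportation Inequality~\cite{Tal96}]\label{thm:tal}
For every distribution $\nu$ on $\mathbb R^n$ there is a coupling of $\xi\sim\nu$ and $G\sim\mathcal N(0,I_n)$ with $\E\|\xi-G\|^2\le2\,\KL(\nu\|\mathcal N(0,I_n))$.
\end{theorem}

\subsection{Algorithmic Primitives and Probabilistic Tools}

A vector in $\mathbb Z^d$ of $\ell_1$ norm at most $s$ can be stored in $O(\log\binom{d+s}{d})$ bits. This is both $O(d\log(2+s/d))$ and $O(s\log(2+d/s))$. A random vector $g\in\mathbb R^d$ has \emph{variance proxy} $\sigma^2$ if $\E e^{\ip\theta g}\le e^{\sigma^2\|\theta\|^2/2}$ for all $\theta$.

\begin{lemma}[Concentration Inequalities~\cite{Fre75,Ver18}]\label{lem:conc}\leavevmode
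\begin{enumerate}
\item[(a)] If $g\in\mathbb R^d$ has variance proxy $\sigma^2$ and $y$ is fixed, then with probability $1-\delta$ we have $|\ip gy|=O(\sigma\sqrt L\|y\|)$ and $\|g\|=O(\sigma\sqrt{d+L})$.
\item[(b)] A martingale with increments bounded by $b$ and total conditional variance at most $V$ deviates from its initial value by more than $\lambda$ with probability at most $2\exp(-\lambda^2/(2V+2b\lambda/3))$.
\item[(c)] For independent uniform signs $s_u,s'_u$ and reals $a_{uv}$,
\[\E\exp\Big(\sum_{u\ne v}a_{uv}s_us_v\Big)\le\E\exp\Big(4\sum_{u\ne v}a_{uv}s_us'_v\Big).\]
\item[(d)] Let $k\le K\le n$, let $f$ be fixed, and let $\Psi\in\mathbb R^{K\times n}$ have independent $\mathcal N(0,1/K)$ entries. With probability $1-O(\delta)$ we have $\|\Psi\|\le4\sqrt{n/K}$ and $\|\Psi f\|^2=(1\pm O(\eps))\|f\|^2$.
\end{enumerate}
\end{lemma}

A \emph{CountSketch}~\cite{CCF04,TZ04} with $D$ buckets assigns each item an independent uniform bucket and sign, and keeps the signed sum of each bucket. Suppose we also retain each item independently with probability $p$, and sketch two vectors $r,y$ with the same randomness. The inner product of the two sketches, divided by $p$, has mean $\ip ry$. Separating diagonal and off-diagonal terms shows that its variance is at most
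\begin{equation}\label{eq:cs}
\frac{1-p}{p}\sum_ur_u^2y_u^2+\frac2D\|r\|^2\|y\|^2.
\end{equation}

We describe our algorithms with fully random hash functions and matrices, and pay for them by Newman's argument~\cite{New91}.

\begin{lemma}[Short Seeds]\label{lem:newman}
Suppose that a procedure uses a random object $\omega$, and fails with probability at most $\delta$ on each input from a finite set $\mathcal X$. Then $\omega$ can be replaced by a uniform element of a fixed list, indexed by $O(L+\log\log(4|\mathcal X|))$ bits, so that the failure probability on each input is at most $2\delta$.
\end{lemma}
\begin{proof}
Draw $O(\delta^{-1}\log(2|\mathcal X|))$ independent copies of $\omega$. Apply the Chernoff bound to the conditional failure probabilities, and take a union bound over $\mathcal X$.
\end{proof}

The index is drawn at the first update and then stored. When $\mathcal X$ is the set of all streams, it takes $O(L+\log m+\log\log(4n))$ bits.

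\section{Insertion-Only Lower Bounds for \texorpdfstring{$F_2$}{F2} Estimation}

Fix a correct algorithm with $S$ bits of memory. It has at least two states, so $S\ge1$. We assume throughout this section that $\delta\le\delta_0$ for a small absolute constant $\delta_0$. This loses nothing: if $\delta>\delta_0$, the median of $O(1)$ copies has failure probability $\delta_0$, and all the claimed bounds change by a constant factor.

\subsection{The Planted Items Problem}

\subsubsection{The One-Bit Problem}

Let $q\le1/2$ and $0<\rho\le q/2$. Let $\mu$ be the distribution of a pair of bits $(V,Z)$ with
\[\mu(V=1)=q,\qquad\mu(Z=1)=\rho,\qquad\mu(V=1\mid Z=1)=\tfrac12.\]
The bit $Z$ will indicate that an item is planted, and $V$ that it occurs in a given block. Note that $\mu(V=1\mid Z=0)\le q$. Put $\pi_b=\mu(Z=1\mid V=b)$, so that $\pi_1=\frac{\rho}{2q}$ and $\pi_0=\frac{\rho}{2(1-q)}$. Both are at most $1/4$.

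The next lemma says that when the law of $V$ changes, the law of $Z$ can be restored cheaply.

\begin{lemma}\label{lem:onebit}
For every $r\in[0,1]$ there are $\pi_0^r,\pi_1^r\in[0,1]$ with $r\pi_1^r+(1-r)\pi_0^r=\rho$ and
\[r\,\KL(\pi_1^r\|\pi_1)+(1-r)\,\KL(\pi_0^r\|\pi_0)\le\frac{4\rho}{q}\KL(r\|q).\]
\end{lemma}
\begin{proof}
Let $a=\frac r{2q}+\frac{1-r}{2(1-q)}$, so that $r\pi_1+(1-r)\pi_0=\rho a$, and set $\pi_b^r=\pi_b/a$. We have $a\ge\max\{\frac12,\frac r{2q}\}\ge\frac{r+q}{4q}$ and
\[|a-1|=\frac{|r-q|(1-2q)}{2q(1-q)}\le\frac{|r-q|}{2q}.\]
By Lemma~\ref{lem:info}(d), $\KL(\pi_b^r\|\pi_b)\le2\pi_b(1/a-1)^2$. The left side of the claim is therefore at most
\[\frac{2\rho(a-1)^2}{a}\le\frac{2\rho(r-q)^2}{q(r+q)}\le\frac{4\rho}q\KL(r\|q).\qedhere\]
\end{proof}

\subsubsection{Direct Sum over Items}

\begin{lemma}\label{lem:reverse}
Let $(V,Z)\sim\mu^{\otimes N}$. Let $\nu$ be a distribution on $\{0,1\}^N$ with density $g$ with respect to $\Ber(q)^{\otimes N}$. Then
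\[\E_Z\big[-\ln\E[g(V)\mid Z]\big]\le\frac{4\rho}q\,\KL(\nu\|\Ber(q)^{\otimes N}).\]
\end{lemma}
\begin{proof}
Write $\Delta=\KL(\nu\|\Ber(q)^{\otimes N})$. Define another law $\tilde\mu$ of $(V,Z)$ as follows. Draw $V\sim\nu$ and let $r_i=\nu(V_i=1\mid V_{<i})$. Given $V$, draw the bits $Z_i\sim\Ber(\pi_{V_i}^{r_i})$ independently.

Given $(V_{<i},Z_{<i})$, the bit $V_i$ is $\Ber(r_i)$, so $Z_i$ is $\Ber(\rho)$. Hence $Z$ has the same law under $\tilde\mu$ as under $\mu^{\otimes N}$. By the chain rule and Lemma~\ref{lem:onebit},
\[\KL(\tilde\mu\|\mu^{\otimes N})\le\Delta+\frac{4\rho}q\sum_i\E\,\KL(r_i\|q)=\Big(1+\frac{4\rho}q\Big)\Delta.\]
Apply Lemma~\ref{lem:info}(e) to the two conditional laws of $V$ given $Z$, and average over $Z$. This gives
\[\E_Z\ln\E[g(V)\mid Z]\ge\E_\nu\ln g-\KL(\tilde\mu\|\mu^{\otimes N})\ge\Delta-\Big(1+\frac{4\rho}q\Big)\Delta.\qedhere\]
\end{proof}

\subsection{The Multi-Scale Reduction}

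\subsubsection{Direct Sum over Scales}

Our streams consist of $T=2^J$ \emph{batches}. Each batch is a subset of $[n]$, listed in increasing order. We identify the batches $\tau=1,\dots,T$ with the leaves of a complete binary tree. A node $v$ is identified with its set of leaves, which has size $|v|$. Its left and right children are $v0$ and $v1$. Let $M_\tau$ be the state after batch $\tau$, and let $A_v$ and $B_v$ be the states just before and just after the batches in $v$.

The following is a version of the direct sum of \cite{BZ25} that also allows correlated batches.

\begin{lemma}\label{lem:tree}
Attach independent random variables $\xi_v$ to all nodes. Suppose that each $M_\tau$ is a function of $M_{\tau-1}$, $\xi_\tau$, and the variables $\xi_v$ with $\tau\in v0$. For an internal node $v$, let $X_v$ consist of $\xi_v$ and all variables in the subtree of $v0$. Let $O_v$ consist of all variables outside the subtree of $v$, and let $I_v=I(X_v;B_v,O_v)$. Then
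\[\sum_{v\text{ internal}}|v|\,I_v\le2TS.\]
\end{lemma}
\begin{proof}
Fix a leaf $\tau$. Let $v_1,v_2,\dots$ be the nodes $v$ with $\tau\in v1$, from the top down. The collections $X_{v_i}$ are disjoint; let $F$ consist of all remaining variables. No variable of any $X_{v_i}$ is used after batch $\tau$, so each $B_{v_i}$ is a function of $(M_\tau,F)$. Also, $O_{v_i}$ is part of $(F,X_{v_1},\dots,X_{v_{i-1}})$, which is independent of $X_{v_i}$. Hence
\[\sum_iI_{v_i}\le\sum_iI(X_{v_i};M_\tau\mid F,X_{v_1},\dots,X_{v_{i-1}})\le H(M_\tau)\le S.\]
When we sum over $\tau$, each internal node $v$ is counted $|v|/2$ times.
\end{proof}

Note that $A_v$ is a function of $O_v$.

\subsubsection{The Information at One Scale}

Let $N=\lfloor\min\{n,m\}/11\rfloor$, and suppose that $N\ge C_0k$ for a large constant $C_0$. Let $T=2^J$ be the largest power of two that is at most $\sqrt{N/k}$. Under the \emph{null distribution} $P_0$, each batch contains each item of $[N]$ independently with probability $1/T$. Lemma~\ref{lem:tree} applies with $\xi_\tau$ equal to batch $\tau$ together with the coins used on it, and with constant variables at internal nodes.

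\begin{lemma}\label{lem:level}
Let $\Gamma=3000$, and let $t=2^j$ satisfy $2\Gamma^2\le t<T$. The average of $I_v$ over the $t$ nodes of depth $j$ is at least $k/(128\Gamma^2)$.
\end{lemma}
\begin{proof}
In this proof $v$ ranges over the nodes of depth $j$, and $x$ is the frequency vector of the $T$ batches.

\paragraph{Step 1: The planted distribution.}
Let $V_v\in\{0,1\}^N$ indicate which items occur in the batches of $v0$. Under $P_0$ these bits are independent $\Ber(q)$ variables, where
\[q=1-(1-1/T)^{T/(2t)}\in\Big[\frac1{4t},\frac1{2t}\Big].\]
Set $\rho=(\Gamma\eps/t)^2$. Then $\rho\le\frac1{8t}\le q/2$ and $\rho N\ge\Gamma^2\eps^2k=\Gamma^2L$.

For $z\in\{0,1\}^N$, define $P_z$ as follows. Draw all bits $V_{v,i}$ independently from $\mu(V\mid Z=z_i)$, and then draw the batches from $P_0$ conditioned on these bits. Let $\Pi=(B_v)_v$, and let $\Delta(z)$ be the relative entropy of the law of $\Pi$ under $P_0$ with respect to its law under $P_z$.

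\paragraph{Step 2: Correctness makes $\Delta(z)$ large.}
Fix $z$ of Hamming weight $d\in[\rho N/2,2\rho N]$. Let $w=\lceil\rho^{-1/2}\rceil$ and $y=wz$. Then
\[\|y\|^2\le8N,\qquad\|y\|_1\le N,\qquad wdt\ge\Gamma\eps N/2.\]
Consider the test that accepts if $\IP(y)<wdt/4$. It uses only the last state of $\Pi$ and fresh coins.

Under $P_0$ we have $\E\|x\|_1=N$, $\E\|x\|^2\le2N$ and $\E\ip xz=d$. With probability at least $0.7$, none of these three quantities exceeds ten times its mean. In that case $\|x+y\|_1\le m$. By Lemma~\ref{lem:ip}, with probability at least $0.7-2\delta\ge1/2$,
\[\IP(y)\le10wd+140\eps N<wdt/4.\]

Under $P_z$, the variable $\ip xz$ dominates a sum of $td$ fair bits. So $\ip xy<wdt/4$ with probability at most $e^{-td/8}\le\delta$. We must also bound the length of the stream. For each item and each of the $2t$ nodes of depth $j+1$, let $c$ count the occurrences of the item in that node. These counts are independent. Under $P_0$ we have $\E[e^c-1]\le e^{(e-1)/(2t)}-1\le1/t$. Passing to $P_z$ multiplies this expectation by $1/(2q)\le2t$ for $td$ of the counts, and does not increase it for the others. Hence $\ln\E e^{\|x\|_1}\le2N+2td\le3N$, and $\|x\|_1>10N$ with probability at most $e^{-7N}\le\delta$. By Lemma~\ref{lem:ip}, the test accepts with probability at most $4\delta$.

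Lemma~\ref{lem:info}(a) now gives $\Delta(z)\ge L/4$. By Chebyshev's inequality, $Z\sim\Ber(\rho)^{\otimes N}$ has weight in $[\rho N/2,2\rho N]$ with probability at least $1/2$. So $\E\Delta(Z)\ge L/8$.

\paragraph{Step 3: Information bounds $\Delta(z)$.}
Under both distributions $\Pi$ is a Markov chain. Let $g_{v,a,b}$ be the density of $P_0(V_v\mid A_v=a,B_v=b)$ with respect to $\Ber(q)^{\otimes N}$. Under both distributions $V_v$ is independent of $A_v$, and the law of $B_v$ given $(A_v,V_v)$ is the same. Bayes' rule therefore gives
\[\frac{P_z(B_v=b\mid A_v=a)}{P_0(B_v=b\mid A_v=a)}=\E_{\mu^{\otimes N}}[g_{v,a,b}(V)\mid Z=z].\]
By the chain rule and Lemma~\ref{lem:reverse}, with all information measured under $P_0$,
\[\E\Delta(Z)\le\frac{4\rho}q\sum_vI(V_v;A_v,B_v)\le16\rho t\sum_vI_v=16\Gamma^2\eps^2\cdot\frac1t\sum_vI_v.\]
Comparing with Step 2 proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
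Suppose first that $N\ge C_0k$. A node of depth $j$ has $T/2^j$ leaves. So by Lemma~\ref{lem:tree}, the averages of $I_v$ at the different depths sum to at most $2S$. Lemma~\ref{lem:level} applies to $J-O(1)$ depths, and hence $S=\Omega(k\log(N/k))$.

If $N<C_0k$, we must show that $S=\Omega(\min\{n,m\})$. The algorithm stays correct when $\eps$ and $\delta$ increase. Increase them, keeping $\eps\le1/2$ and $\delta\le\delta_0$, until $N=C_0k$, and apply the first case. If this is impossible, then $N=O(1)$ and $S\ge1$ suffices.
\end{proof}

\subsection{Small Universes}

We next treat the case $n\le\min\{k,m\}$, beginning with very small failure probabilities.

\begin{lemma}\label{lem:gauss}
There are absolute constants $c,J_0>0$ such that, if $T=2^J$, $J\ge J_0$ and $nT\le\min\{m,L\}$, then $S\ge cnJ$.
\end{lemma}
\begin{proof}
There are $2^{nT}<1/\delta$ sequences of $T$ batches. So we can fix the coins used for each batch so that the final output is accurate on all of them. Now $M_\tau$ is a function of $\tau$, $M_{\tau-1}$ and batch $\tau$. Suppose that $S<cnJ$, and let $\alpha=\Pr[\mathcal N(0,1/2)\ge5]$.

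\paragraph{Step 1: A stream with small second moment.}
Attach independent vectors $\xi_v\sim\mathcal N(0,I_n)$ to the internal nodes. For each node $v$ put
\[p_v=J^{-1/2}\sum_{w:\ v\subseteq w0}\xi_w,\]
and let batch $\tau$ be $\{i:p_{\tau,i}\ge5\}$. We call this the first experiment. It satisfies the hypothesis of Lemma~\ref{lem:tree}.

Let $\tau,\tau'$ be independent uniform leaves. Given them, $(p_{\tau,1},p_{\tau',1})$ is a centered Gaussian pair. Its variances are the fractions of left turns on the two root-to-leaf paths. Its covariance is at most $1/J$ times the length of their common part. As $J\to\infty$, the pair therefore converges in law to two independent $\mathcal N(0,1/2)$ variables. For large $J_0$ we get
\begin{equation}\label{eq:first}
\E F_2=nT^2\Pr[p_{\tau,1}\ge5,\ p_{\tau',1}\ge5]\le2\alpha^2nT^2,\qquad\Pr[p_{\tau,1}\ge5]\ge\tfrac45\alpha.
\end{equation}

\paragraph{Step 2: Coupling with independent Gaussians.}
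Give each node the label $\Lambda_v=(A_v,B_v,p_v)$. For internal $v$ let $C_v=B_{v0}=A_{v1}$. The labels of the children of $v$ are determined by $(\Lambda_v,\xi_v,C_v)$.

Since $A_v$ and $p_v$ are functions of $O_v$, we have $I(\xi_v;\Lambda_v)\le I_v$. Apply Theorem~\ref{thm:tal} to the law of $\xi_v$ given $\Lambda_v$. This yields a standard Gaussian vector $G_v$, generated from $(\Lambda_v,\xi_v)$ and fresh randomness, that is independent of $\Lambda_v$ and satisfies $\E\|\xi_v-G_v\|^2\le2I_v$.

The variables in the subtree of $v$ are independent of $O_v$, and together with $(A_v,p_v)$ they determine $B_v$. So their conditional law given $(O_v,B_v)$ depends only on $\Lambda_v$. Moreover, $(O_v,B_v)$ determines $(\Lambda_w,\xi_w,C_w)$ for every proper ancestor $w$ of $v$. Let $\kappa_v$ be the conditional law of $(\xi_v,C_v)$ given $(\Lambda_v,G_v)$. It follows that the variables along any one root-to-leaf path can be generated as follows. Draw the root label. Then, at each internal node $v$ of the path, draw a fresh standard Gaussian $G_v$ and apply $\kappa_v$.

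Let $\tilde p_\tau=J^{-1/2}\sum_{v:\,\tau\in v0}G_v$. By this description, $\tilde p_\tau$ has the same law as $p_\tau$. Hence
\[\sum_\tau\E\|p_\tau-\tilde p_\tau\|^2=2\sum_\tau\E\ip{p_\tau-\tilde p_\tau}{p_\tau}=\frac2{\sqrt J}\sum_v\E\Big\langle\xi_v-G_v,\sum_{\tau\in v0}p_\tau\Big\rangle.\]
We can write $\sum_{\tau\in v0}p_\tau=\frac{|v|}2p_v+\frac1{2\sqrt J}Y_v$. Here $Y_v=|v|\xi_v+\sum_w|w|\xi_w$, where $w$ ranges over the internal nodes in the subtree of $v0$. Thus $\E\|Y_v\|^2\le2n|v|^2$. Each of $\xi_v$ and $G_v$ is centered and independent of $p_v$, so the term with $p_v$ vanishes. By Cauchy--Schwarz, Lemma~\ref{lem:tree} and $\sum_v|v|=JT$,
\begin{equation}\label{eq:close}
\sum_\tau\E\|p_\tau-\tilde p_\tau\|^2\le\frac{2\sqrt n}J\sum_v|v|\sqrt{I_v}\le\frac{2\sqrt n}{J}\sqrt{JT\cdot2TS}\le\eta nT,\qquad\text{where }\eta=\sqrt{8c}.
\end{equation}

\paragraph{Step 3: A stream with large second moment.}
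In the second experiment, draw the root label with the same law as before. Independently draw standard Gaussian vectors $G^{(0)},\dots,G^{(J-1)}$. Generate all other labels from the top down, applying $\kappa_v$ with $G_v=G^{(j)}$ at \emph{every} node $v$ of depth $j$. Define the batches from the vectors $p_\tau$ as before.

Along each single root-to-leaf path, the joint law is the same as in the first experiment. In particular, \eqref{eq:close} still holds, and batch $\tau$ almost surely takes the algorithm from $A_\tau$ to $B_\tau$. By construction $B_\tau=A_{\tau+1}$. So the algorithm ends in the final state named by the root label, and its output has the same law in the two experiments.

Let $\theta=J^{-1/2}\sum_jG^{(j)}$, and let $(\tau,i)$ be uniform. Given $\tau$, the vector $\theta-\tilde p_\tau$ is centered and independent of $\tilde p_\tau$. By \eqref{eq:first},
\[\E\big[\theta_i\mathbf 1\{\tilde p_{\tau,i}\ge5\}\big]=\E\big[\tilde p_{\tau,i}\mathbf 1\{\tilde p_{\tau,i}\ge5\}\big]\ge4\alpha.\]
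The indicators of $\tilde p_{\tau,i}\ge5$ and $p_{\tau,i}\ge5$ differ only if $|\tilde p_{\tau,i}-5|\le\eta^{1/3}$ or $|p_{\tau,i}-\tilde p_{\tau,i}|\ge\eta^{1/3}$. A centered Gaussian of variance at most $1$ has density at most $1$ on $[4,6]$. Together with \eqref{eq:close}, this shows that the indicators differ with probability at most $3\eta^{1/3}$. For small $c$ this is at most $\alpha^2$, and Cauchy--Schwarz gives $\E[\theta_i\mathbf 1\{p_{\tau,i}\ge5\}]\ge3\alpha$.

The frequency vector $x$ of the second experiment thus satisfies $\E\ip\theta x\ge3\alpha nT$. Since $\E\|\theta\|^2=n$, we get $\E F_2\ge9\alpha^2nT^2$. The expected output is then at least $4.5\alpha^2nT^2$. By \eqref{eq:first} it is also at most $3\alpha^2nT^2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:smalln}
If $n\le\min\{k,m\}$, then $S=\Omega(\Phi)$.
\end{proposition}
\begin{proof}
Let $R=\min\{k,m\}/n$. By Theorem~\ref{thm:lb} we may assume that $R$ exceeds a large constant. If $L\ge n\sqrt R$, apply Lemma~\ref{lem:gauss} with the largest power of two $T\le\sqrt R$.

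Otherwise $\min\{L,n\}\ge\eps^2n\sqrt R$. Let $s=\min\{n,\lfloor L/2\rfloor\}$ and $Q=\lfloor R^{1/4}/50\rfloor$. Since $s\ge\min\{L,n\}/3$, we have $25\eps Q\sqrt{n/s}\le1$. Also $3nQ\le m$. Let $M$ be the state after a stream whose frequency vector $x$ is uniform in $\{0,\dots,Q-1\}^n$.

Fix a group of $s$ coordinates and let $w=\lceil Q\sqrt{n/s}\rceil$. For every subset $U$ of the group, compute $\IP(w\mathbf 1_U)/w$ from $M$. By Lemma~\ref{lem:ip}, with probability at least $1-2^{s+1}\delta\ge1/2$, every answer exceeds $\sum_{i\in U}x_i$ by an amount between $0$ and $25\eps nQ^2/w\le s$. Any two integer vectors consistent with these answers are within $\ell_1$ distance $2s$. So there are at most $2^s\binom{3s}s\le16^s$ such vectors. By Lemma~\ref{lem:info}(b), $M$ has information $\Omega(s\log Q)$ about the group. Summing over $\lfloor n/s\rfloor$ disjoint groups gives $S=\Omega(n\log R)$.
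\end{proof}

\subsection{Short Streams}

\begin{proposition}\label{prop:smallm}
If $m\le\min\{k,n\}$ and $\eps\ge1/m$, then $S=\Omega(\Phi)$.
\end{proposition}
\begin{proof}
Let $m'=\lfloor m/4\rfloor$. For an integer $Q\le n/m$, take $m'$ disjoint blocks of $Q$ items. A word in $[Q]^{m'}$ then describes a stream with one item from each block. We prove three bounds, each for its own value of $Q$. Theorem~\ref{thm:lb} gives $S=\Omega(m)$, which implies each of them when $Q=O(1)$. So we may assume that $Q$ exceeds a large constant. In Steps 1 and 2, $M$ is the state after a uniformly random word.

\paragraph{Step 1: Dependence on $\delta$ for $\eps\le1/100$.}
Let $Q=\lfloor n/m\rfloor$, $s=\lceil10^4\eps^2m'\rceil\le m'$ and $w=\lceil\sqrt{m'/s}\rceil$. Fix a group of $s$ blocks. Given a guess of one item in each of them, let $y$ give weight $w$ to each guessed item, and accept if $\IP(y)\ge ws$. We have $\|y\|^2\le4m'$ and $\|y\|_1\le2m'$. The error in Lemma~\ref{lem:ip} is at most $25\eps m'\le ws/4$.

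The true guess is accepted with probability at least $1-2\delta$. An independent uniform guess is accepted only if the query fails or at least half of the guess is right. This has probability at most $2\delta+2^sQ^{-s/2}$. By Lemma~\ref{lem:info}(a), $M$ has information $\Omega(\min\{L,s\log Q\})$ about the group. Summing over $\lfloor m'/s\rfloor$ groups gives
\begin{equation}\label{eq:short1}
S=\Omega\Big(\min\Big\{k,\ mL,\ m\log\frac{2n}m\Big\}\Big).
\end{equation}

\paragraph{Step 2: Dependence on $\eps$ for $\eps^2m<1$.}
This is the bound of \cite{GZ25}, which we need for every universe size. Let $Q=\lfloor\min\{n/m,1/(625\eps^2m)\}\rfloor\le m'$ and $w=\lceil\sqrt{m'/Q}\rceil$. For a subset $U$ of a block, the error of $\IP(w\mathbf 1_U)$ is at most $25\eps m'<w$ with probability $1-2\delta$. The query then reveals whether the item of that block lies in $U$. With probability at least $1-8\delta$, fewer than a quarter of the $2^Q$ answers are wrong. Any two items are separated by half of the subsets, so the answers then determine the item. By Lemma~\ref{lem:info}(b,c),
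\begin{equation}\label{eq:short2}
S=\Omega\Big(\min\Big\{m\log\frac2{\eps^2m},\ m\log\frac{2n}m\Big\}\Big).
\end{equation}
For $\eps\le1/100$, the proposition follows from \eqref{eq:short1} if $\eps^2m\ge1$, since then $k\le mL$. If $\eps^2m<1$, it follows by adding \eqref{eq:short1} and \eqref{eq:short2}.

\paragraph{Step 3: The case $\eps>1/100$.}
Here $k=\Theta(L)$, and we use a fooling set as in \cite{AMS99,CK16}. Let $Q=\lfloor\min\{n/m,e^{L/(2m)}\}\rfloor$. There are $Q^{4m'}<1/\delta$ sequences of four words. Fix the coins used for each of the four parts so that the output is accurate on all these sequences.

A greedy construction gives a code of at least $Q^{m'/12}2^{-m'}$ words in which any two words agree in at most $m'/12$ positions. Feed each codeword to the algorithm four times in a row, and record the four resulting states. Suppose four distinct codewords had the same record. Their concatenation would then end in the same state as one of them repeated four times. These two streams have $F_2\le5m'$ and $F_2=16m'$, and no output is accurate for both. So the code has at most $3\cdot2^{4S}$ words, and $S=\Omega(m\log Q)=\Omega(\min\{k,m\log(2n/m)\})$.
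\end{proof}

\subsection{The Additive Term}

\begin{proposition}\label{prop:loglog}
$S=\Omega(\log\log(nm))$.
\end{proposition}
\begin{proof}
The streams consisting of $2^i\le m$ copies of one item have disjoint sets of accurate outputs. So $2^S\ge\log m$.

Next, round every entry of every transition matrix down to a multiple of $2^{-S}/100$. Suppose four distinct items $u_1,\dots,u_4$ had the same rounded matrix. The final states on $u_1u_1u_1u_1$ and $u_1u_2u_3u_4$ would then be within total variation distance $3/100$. This is impossible, since the second moments are $16$ and $4$. Hence $n\le3(100\cdot2^S+1)^{4^S}$.
\end{proof}

\section{Improved Algorithms}

Let $K=\lceil k\rceil$. For Theorems~\ref{thm:universe} and~\ref{thm:long} it suffices to achieve error $O(\eps)$ and failure probability $O(\delta)$, because rescaling changes $k$ by a constant factor. The start state outputs $0$, so we assume that the stream is nonempty.

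\subsection{Sparse Streams}

\begin{lemma}\label{lem:sparse}
There is an algorithm with access to random hash functions that always uses $O(K\log(2+m/K))$ bits and has the following guarantee. On every stream with at most $4K$ distinct items, its output is $(1\pm O(\eps))F_2$ with probability $1-O(\delta)$.
\end{lemma}
\begin{proof}
Each item $u$ receives a uniform root in $[4K]$, an infinite string of uniform bits, and a uniform sign $s_u$, all independently. For $j\ge0$, the \emph{level-$j$ cell} of $u$ is the pair consisting of its root and its first $4^j$ bits. The cells form a forest under the prefix relation.

\paragraph{The algorithm.}
We keep a scale $\sigma$, which is initially the largest number $2^i$, $i\in\mathbb Z$, that is at most $K^{-1/2}$. A level-$j$ cell has capacity $\lfloor\sigma2^j\rfloor$. A cell of capacity zero counts as full. Each occurrence of $u$ is represented by a \emph{token} of sign $s_u$ lying in one of the cells of $u$. We maintain the invariant that all proper ancestors of a nonempty cell are full. The \emph{cost} of a configuration is the sum of $4^j$ over all nonempty cells, where $j$ is the level of the cell. We also keep an integer $Y$, initially zero. When $u$ arrives, we do the following.
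\begin{enumerate}
\item Add $1+2s_u\Sigma$ to $Y$, where $\Sigma$ is the sum of the signs of all tokens in the cells of $u$.
\item Put a new token in the first cell of $u$ that is not full.
\item While the cost exceeds $140K$, double $\sigma$ and restore the invariant. To restore it, repeatedly take the first pair, in a fixed order, of a non-full cell and a nonempty proper descendant. Move a uniformly random token from the descendant to the cell.
\end{enumerate}
The output is $Y$. Once $\sigma>m$, all tokens are at level $0$ and the cost is at most $8K$. So the loop terminates, and $\sigma\le2m$.

\paragraph{Space complexity.}
We store the nonempty cells and the number of tokens of each sign in each of them. There are at most $140K$ such cells. Write the number of cells under each root in unary, followed by self-delimiting encodings of their strings. By the bound on the cost, this takes $O(K)$ bits. The $O(K)$ counts sum to at most $m$, so they take $O(K\log(2+m/K))$ bits. Finally, $Y$ and $\sigma$ take $O(\log(mK))$ bits, which is within the bound.

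\paragraph{Common prefixes.}
From now on $u$ and $v$ range over the items of the stream. Let $d_u$ be the length of the longest prefix that $u$ shares with another item having the same root, or $0$ if there is no such item. We claim that for all $\theta_u\in[0,1/8]$,
\begin{equation}\label{eq:prefix}
\E\exp\Big(\sum_u\theta_ud_u\Big)\le\exp\Big(4\sum_u\theta_u\Big).
\end{equation}
Define $d_u^-$ and $d_u^+$ in the same way, using only the items $v<u$ and $v>u$ respectively. Condition on the roots and strings of all $v<u$. There are at most $4K$ items and exactly $4K$ roots, so $\Pr[d_u^-\ge d]\le2^{-d}$ for $d\ge1$. The conditional expectation of $e^{2\theta_ud_u^-}$ is thus at most $1+2\theta_u\sum_{d\ge1}(e^{1/4}/2)^d\le e^{4\theta_u}$. Exposing the items in order gives $\E\exp(2\sum_u\theta_ud_u^-)\le\exp(4\sum_u\theta_u)$. The same holds for $d^+$. Since $d_u\le d_u^-+d_u^+$, Cauchy--Schwarz gives \eqref{eq:prefix}.

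\paragraph{Bounding the scale.}
Let $\mathcal E$ be the event that $\sum_ud_u\le24K$. By \eqref{eq:prefix} with $\theta_u=1/8$, it fails with probability at most $e^{-K}\le\delta$.

Consider a moment at which the invariant holds, and let $j_u$ be the deepest level of a token of $u$. If $j_u\ge1$, the cell of $u$ at level $j_u-1$ is full. If this cell contains a token of another item, then $4^{j_u-1}\le d_u$. Otherwise $f_u\ge\lfloor\sigma2^{j_u-1}\rfloor+1$. In all cases $4^{j_u}\le1+4d_u+4f_u^2/\sigma^2$. On $\mathcal E$, the cost is therefore at most
\[\frac43\sum_u4^{j_u}\le134K+\frac{6F_2}{\sigma^2}.\]
So $\sigma$ is doubled only when $\sigma^2<F_2/K$. Hence on $\mathcal E$ we always have $\sigma\le\sigma_*:=2\sqrt{F_2/K}$.

\paragraph{Error analysis.}
For the analysis, label each token with its item. The movement of the labeled tokens is independent of the signs. Every earlier token of $u$ lies in a cell of $u$, so
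\[Y=F_2+2X,\qquad X=\sum_{u\ne v}a_{uv}s_us_v.\]
Here $a_{uv}$ is the number of tokens of $v$ in cells of $u$, summed over all arrivals of $u$. Tokens of other items can lie in a level-$j$ cell of $u$ only if $4^j\le d_u$. Summing the capacities of these cells shows that, on $\mathcal E$,
\[\sum_{v\ne u}a_{uv}\le2\sigma_*f_u\sqrt{d_u}.\]

Fix $\lambda\in\mathbb R$ and put $\alpha_u=8|\lambda|\sigma_*f_u$. Apply Lemma~\ref{lem:conc}(c), and then average over $s$ for fixed $s'$. On $\mathcal E$ this gives
\[\E_se^{\lambda X}\le\prod_u\cosh\big(\alpha_u\sqrt{d_u}\big).\]
Let $\theta_u=\min\{\alpha_u^2/2,1/8\}$. We have $\ln\cosh x\le\min\{x^2/2,|x|\}$ and $\alpha\sqrt d\le2\alpha^2+d/8$. Hence $\ln\cosh(\alpha_u\sqrt{d_u})\le2\alpha_u^2+\theta_ud_u$. By \eqref{eq:prefix},
\[\E\big[\mathbf 1_{\mathcal E}e^{\lambda X}\big]\le\exp\Big(4\sum_u\alpha_u^2\Big)=\exp\big(1024\lambda^2F_2^2/K\big).\]
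Markov's inequality with $\lambda=\pm\sqrt{LK}/F_2$ shows that $|X|=O(F_2\sqrt{L/K})=O(\eps F_2)$ with probability $1-O(\delta)$.
\end{proof}

\subsection{Large Universes}

\begin{proof}[Proof of Theorem~\ref{thm:universe}]
We count the length of the stream and run the algorithm of Lemma~\ref{lem:sparse} on it. If the final length is at most $K$, we return that estimate. This settles the case $m\le K$. If $m>K$, we also run the procedure below and use it for streams of length more than $K$, for which $F_2>K$. Its components use independent randomness.

\paragraph{Splitting the stream.}
Let $W=\lceil4m^2/K^2\rceil$. As in a row of a Count-Min sketch~\cite{CM05}, hash the items to $K$ buckets. The first $W$ updates to each bucket are \emph{light} and the later ones are \emph{heavy}. This needs $K$ counters bounded by $W$. Let $r$ and $h$ be the frequency vectors of the light and heavy updates, and put $y=r+2h$. Then
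\[F_2=\ip ry+\|h\|^2,\qquad\|r\|_\infty\le W,\qquad\|y\|^2\le4F_2.\]

\paragraph{The heavy part.}
At most $m/W$ buckets receive heavy updates. For a fixed set of at most $m/W$ buckets, the number of distinct items hashed to it has mean at most $m^2/(WK)\le K/4$. By the Chernoff bound, this number exceeds $4K$ with probability at most $e^{-3K}$. There are at most $2^K$ such sets, so $h$ has at most $4K$ nonzero entries with probability $1-\delta$. We estimate $\|h\|^2$ by running a second copy of the algorithm of Lemma~\ref{lem:sparse} on the heavy updates.

\paragraph{The remaining term.}
Condition on the split. We estimate $\ip ry$ with a CountSketch that has $D=\lceil\eps^{-2}\rceil$ buckets and retains items with probability $p=\min\{1,W^2/L\}$. By \eqref{eq:cs}, the variance is at most
\[L\|y\|^2+2\eps^2\|r\|^2\|y\|^2\le4\eps^2kF_2+8\eps^2F_2^2\le12\eps^2F_2^2.\]
We abandon the sketch if it retains more than $10pm$ updates. With probability at least $0.8$, it is not abandoned and has error at most $11\eps F_2$. The median of $O(L)$ independent sketches has this error with probability $1-\delta$.

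\paragraph{Space complexity.}
Since $pm/D\le W^2m/k$, each CountSketch uses $O(D\log(2+m/k))$ bits. All components together use $O(k\log(2+m/k))$ bits. By Lemma~\ref{lem:newman}, the hash functions cost a further $O(L+\log m+\log\log(4n))$ bits. The first two of these terms are absorbed by the main term.
\end{proof}

\subsection{Long Streams}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $a=\min\{n,K\}$, $b=\max\{n,K\}$ and $R=2b/a$. The target is $O(a\log R+\log\log m)$ bits. Note that $\log(2b)=O(a\log R)$. Fix a large constant $C$. Let $Q$ be the least power of two that is at least $aR^{2C}$. Let $P$ be the least power of two that is at least $\max\{Q,(2b)^C\}$. For $i\ge0$ put
\[\omega_i=\max\{1,2^i/P\},\qquad\gamma_i=\max\{1,2^i/Q\},\qquad\Delta_i=2^i/Q.\]

\paragraph{Sampling.}
We work in epochs $i=0,1,2,\dots$. In epoch $i$, each update is kept independently with probability $1/\omega_i$ and is given weight $\omega_i$. The epoch ends when it has received weight $2^i$, which takes at most $P$ kept updates. We give up if $2^i\ge4m$. This uses $O(\log P+\log\log m)$ bits.

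Let $f'$ be the weighted frequency vector and let $\ell=\|f\|_1$. Let $i^*$ be the least index with $2^{i^*}\ge2\ell$, and consider the process in which epoch $i^*$ never ends. If $\omega_{i^*}=1$, then $f'=f$. Otherwise each coordinate of $f'-f$ is a martingale with increments at most $4\ell/P$ and total conditional variance at most $4\ell^2/P$. By Lemma~\ref{lem:conc}(b), we have $\|f'-f\|_\infty\le\eps\ell/n$ except with probability $2n\exp(-\eps^2P/(16n^2))\le\delta$. On this event the total weight is less than $2\ell$, so the actual process is identical. Moreover $\|f'-f\|\le\eps\ell/\sqrt n\le\eps\|f\|$. It remains to estimate $\|f'\|^2$, and we condition on the weighted stream.

\paragraph{The sketch.}
If $n\le K$, let $\Psi$ be the identity matrix. Otherwise let $\Psi$ be the matrix of Lemma~\ref{lem:conc}(d), replaced by zero if it violates the norm bound. In both cases $\Psi$ has $a$ rows and $\|\Psi\|^2=O(R)$.

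We keep vectors $x\in\mathbb Z_{\ge0}^n$ and $z\in\mathbb R^a$, initially zero. To \emph{round} $z$ in epoch $i$ means to move each coordinate independently to an adjacent multiple of $\Delta_i$, preserving its expectation. At the start of epoch $i$ we round $z$, and we truncate each coordinate of $x$ down to a multiple of $\omega_i$. A kept update adds $\omega_i$ to its coordinate of $x$. After either event, we apply the following operations in a fixed order for as long as one is available.
\begin{itemize}
\item \textbf{Compaction.} Let $\beta$ be a power of two with $\omega_i\le\beta<\gamma_i$, and let $c_\beta=2\lceil a\sqrt{\beta/\gamma_i}\rceil$. Suppose that at least $c_\beta$ coordinates of $x$ have a one in the binary digit of value $\beta$. Pair up the first $c_\beta$ of them. In each pair, move weight $\beta$ from one coordinate to the other, in an independent uniformly random direction.
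\item \textbf{Emission.} Suppose that more than $a$ coordinates of $x$ are at least $\gamma_i$. Let $y$ equal $\gamma_i$ on the first $a$ of them and zero elsewhere. Subtract $y$ from $x$, add $\Psi y$ to $z$, and round $z$.
\end{itemize}
At the end we form $v=z+\Psi x$. We run two copies with the same weighted stream and the same $\Psi$, but with independent coins. The output is $\ip{v^{(1)}}{v^{(2)}}$.

\paragraph{Counting the operations.}
The total weight received through epoch $i$ is less than $2^{i+1}$. So this epoch has at most $2^{i+1}/(a\gamma_i)\le2Q/a$ emissions and at most $3Q/a$ roundings.

A compaction at digit $\beta$ decreases $\sum_u(x_u\bmod2\beta)$ by $c_\beta\beta$. No other compaction or emission of the epoch increases this sum, and an update increases it by at most its weight. So the epoch has at most $2^{i+1}/(c_\beta\beta)$ compactions at digit $\beta$. All these bounds hold for every outcome of the coins.

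\paragraph{Error analysis.}
Fix $\Psi$. Write $v=\Psi f'+g+r$, where $g$ is the total change caused by compactions and roundings, and $r$ is the total change caused by truncations. The last epoch $i$ satisfies $2^i\le2\|f'\|_1\le2\sqrt n\|f'\|$. Truncation removes at most $2^{i+1}/P$ in total from each coordinate of $x$. Hence $\|r\|=O(\sqrt R\,n\|f'\|/P)=O(\eps\|f'\|)$.

Given the past, a compaction at digit $\beta$ changes $z+\Psi x$ by a vector with variance proxy $2\beta^2\|\Psi\|^2$, because its pairs are disjoint. A rounding in epoch $i$ has variance proxy $\Delta_i^2$. Compactions occur only when $\gamma_i=2^i/Q$. The proxies of epoch $i$ therefore sum to at most
\[\|\Psi\|^2\sum_{\beta<\gamma_i}\frac{2^{i+2}\beta}{c_\beta}+\frac{3Q}a\Delta_i^2=O\Big(\frac{R\,4^i}{aQ}\Big).\]
These bounds are deterministic, so we may multiply the conditional moment generating functions over all operations. Since $nK=a^2R/2$, we find that $g$ has variance proxy
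\[O\Big(\frac{Rn\|f'\|^2}{aQ}\Big)=O\Big(\frac{\|f'\|^2}{K}\Big).\]

Now expand
\[\ip{v^{(1)}}{v^{(2)}}=\|\Psi f'\|^2+\ip{g^{(1)}+r^{(1)}}{\Psi f'}+\ip{v^{(1)}}{g^{(2)}+r^{(2)}}.\]
By Lemma~\ref{lem:conc}(a,d), the following hold with probability $1-O(\delta)$. The first term is $(1\pm O(\eps))\|f'\|^2$, the second is $O(\eps\|f'\|^2)$, and $\|v^{(1)}\|=O(\|f'\|)$. Given $\Psi$, the vector $g^{(2)}$ is independent of $v^{(1)}$. So the third term is also $O(\eps\|f'\|^2)$ with probability $1-O(\delta)$.

\paragraph{Space complexity.}
Consider the state between two updates in epoch $i$. The vector $\lfloor x/\gamma_i\rfloor$ has at most $a$ nonzero entries, and they sum to at most $2Q=aR^{O(1)}$. So it takes $O(a\log R)$ bits.

The digit $\beta=\gamma_i2^{-j}$ is set in fewer than $c_\beta$ coordinates, so it takes $O(a2^{-j/2}(j+\log R)+\log(2n))$ bits. The first terms sum to $O(a\log R)$. There are at most $\log(P/Q)$ such digits. If $b\ge a^2$, then $R^2\ge2b$, so $P=Q$ and there are none. If $b<a^2$, the second terms sum to $O(\log^2(2a))=O(a)$.

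Let $\bar y$ be the sum of all emitted vectors. Each of them is constant on a support of size $a$, so $\|\bar y\|_\infty\le\|\bar y\|_1/a$. It follows that $\|\bar y\|\le2^{i+1}/\sqrt a$ and $\|\Psi\bar y\|_1=O(\sqrt R\,2^i)$. The roundings change $z$ by at most $\sum_{i'\le i}3Q\Delta_{i'}\le6\cdot2^i$ in $\ell_1$ norm. Thus $z/\Delta_i\in\mathbb Z^a$ has $\ell_1$ norm $aR^{O(1)}$ and takes $O(a\log R)$ bits.

Finally, suppose $K<n$. The only event required of $\Psi$ is that it preserve the norm of $f'$, and $f'$ has at most $(8m)^n$ possible values. By Lemma~\ref{lem:newman}, storing $\Psi$ costs $O(L+\log n+\log\log m)$ bits, which is within the bound.
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps\ge1/m$. The lower bound follows from Theorem~\ref{thm:lb} and Propositions~\ref{prop:smalln}, \ref{prop:smallm} and~\ref{prop:loglog}.

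For the upper bound, note that storing $f$ exactly takes $O(\log\binom{n+m}n)$ bits. If $k\le\min\{n,m\}$, use Theorem~\ref{thm:universe} when $m\le n$ and Theorem~\ref{thm:long} otherwise. If $n\le\min\{k,m\}$, use Theorem~\ref{thm:long} when $k\le m$ and store $f$ otherwise.

If $m\le\min\{k,n\}$, then Theorem~\ref{thm:universe} achieves the first term of the minimum, and storing $f$ achieves the second. For the third, use one CountSketch with $D=\lceil2/(\eps^2\delta)\rceil\ge m$ buckets. It is correct by \eqref{eq:cs} and Chebyshev's inequality. Its counters have $\ell_1$ norm at most $m$. With Lemma~\ref{lem:newman}, applied after halving $\delta$, it takes $O(m\log(2D/m)+\log\log(4n))$ bits.

Now let $\eps<1/m$. The lower bound for $\eps=1/m$ still applies. A CountSketch with $\lceil2m^2/\delta\rceil$ buckets has no collision with probability at least $1-\delta$, and is then exact. So both this sketch and the stored vector $f$ give exact answers. At $\eps=1/m$ we have $k=m^2L=\Omega(m\log(2m/\delta))$, so one of these two algorithms attains the bound for $\eps=1/m$.
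\end{proof}

\end{document}
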